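\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Zplus}{{\mathbb{Z}^+}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\numberwithin{equation}{section}

\begin{document}

\title[Realizing a wild monoid]
{A short proof of the Ara--Goodearl realization theorems for a wild monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\calM$ be the wild refinement monoid that arises from refining the equation $x_0+y_0=x_0+z_0$ indefinitely. Ara and Goodearl proved that, over any field $K$, a universal localization of the algebra of the monogenic free inverse monoid is a non-regular exchange ring realizing $\calM$, and that some von Neumann regular $K$-algebra realizes $\calM$ if and only if $K$ is countable. We give a short proof of these results, in which one argument handles both of their algebras. The argument rests on the corners cut out by two idempotents and on ranks of finite matrices. It requires no structure theory for $\calM$, not even the refinement property.
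\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Realization Problem}
The finitely generated projective modules over a ring $R$, taken up to isomorphism, form a commutative monoid $V(R)$ under direct sum, and $R$ is said to \emph{realize} this monoid. Exchange rings, and in particular (von Neumann) regular rings, realize only conical refinement monoids \cite{AGOP}. The Realization Problem concerns the converse. Because of Wehrung's counterexamples of size $\aleph_2$ \cite{Weh}, it is usually posed for countable monoids; see the survey \cite{Areal}. Regular algebras over an arbitrary field are known to realize the monoids of row-finite graphs \cite{AB}, all finitely generated conical refinement monoids \cite{ABP}, and all countable super adaptable monoids \cite{ABCPV}.

\subsection{The wild monoid $\calM$}
The monoids just listed are direct limits of finitely generated refinement monoids. Refinement monoids not of this form are called \emph{wild} \cite{TW}. Some wild monoids, such as those of R\r{u}\v{z}i\v{c}ka \cite{Ruz}, are still realized by regular algebras over every field. For others the field matters, as Wehrung noticed from an example of Chuang and Lee \cite{CL} (see \cite[Section 4]{Areal}).

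Ara and Goodearl \cite{AG} determined the exact behavior of an explicit wild monoid $\calM$, whose presentation is given in \eqref{rels} below. Let $K$ be a field, $A$ the $K$-algebra of the free inverse monoid on one generator $s$, and $\Sigma^{-1}A$ the algebra obtained from $A$ by universally inverting all polynomials in $s$ with constant term $1$. Their two main theorems, and the complementary negative result, are as follows.
\begin{enumerate}
\item[(I)] $\Sigma^{-1}A$ is a non-regular exchange ring realizing $\calM$ \cite[Theorem 4.10]{AG}.
\item[(II)] If $K$ is countable, an explicit subalgebra of $\prod_{n\ge1}M_n(K)$ is regular and realizes $\calM$ \cite[Theorem 5.5]{AG}.
\item[(III)] If $K$ is uncountable, no regular $K$-algebra realizes $\calM$ \cite[Proposition 4.6]{AG}.
\end{enumerate}
We prove all three statements, for the same algebras, in Theorems \ref{thm:exchange} and \ref{thm:regular} and Proposition \ref{prop:uncountable}. The applications to the lamplighter group in \cite[Section 6]{AG} are a separate topic, which we do not discuss.

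\subsection{Comparison with the original proof}
The only earlier proof of (I) and (II) that we know is the one in \cite{AG}. It first realizes a quotient of $\calM$ by a pullback of regular rings taken from \cite{AB}. It then identifies the pullback with a quotient of each of the two algebras, by means of normal forms in one case and estimates on the supports of matrices in the other. Finally, it lifts the resulting isomorphism of quotient monoids, using the analysis of $\calM$ in \cite{TW}.

We dispense with these steps. Both algebras contain a generalized inverse $s^*$ of $s$ and an ideal $S\cong\bigoplus_n M_n(K)$. Put $e=1-ss^*$ and $f=1-s^*s$. The relations $e(s^*)^jf\in S$ force the corners at $e$ and $f$ to be algebras of eventually constant sequences of scalars. As a result, the idempotents below $e$ or $f$ can be listed and their classes cancel from sums, so that the $V$-monoid can be computed by counting ranks (Theorem \ref{thm:V}). The same relations yield the exchange property, and reduce regularity to the condition that $f\,r(s)\,e\in S$ for each rational function $r$ defined at $0$ (Proposition \ref{prop:exchange}). This condition involves a single power series coefficient in each $M_n(K)$, and it is all that distinguishes (I) from (II).

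Besides the two algebras, we owe to \cite{AG} the matrix ideals of $A$, the description of $eR$ modulo $S$ in Lemma \ref{lem:corner}, and the classes that represent the generators of $\calM$ in case (I). Our proof of (III) specializes an argument of Goodearl \cite[Proposition 4.1]{Areal}, together with the device of Goodearl and Menal \cite{GM} behind it. All of these ingredients are proved here. Only standard facts about regular rings, exchange rings and inverse monoids are quoted.

\section{Background and preliminaries}

\subsection{Regular rings and exchange rings}
Rings are unital unless we say otherwise, and modules are right modules. For an idempotent $g\in R$, we write $[g]$ for the class of $gR$ in $V(R)$. In a commutative monoid, $v\le w$ means that $w=v+v'$ for some $v'$.

An element $a\in R$ is \emph{regular} if $a\in aRa$. We use McCoy's observation (see \cite{BM}) that \emph{if $a-aba$ is regular, then so is $a$}. Indeed, if $a'=a-aba$ and $a'=a'ca'$, then $a=a\bigl(b+(1-ba)c(1-ab)\bigr)a$. In particular, $R$ is regular whenever it has an ideal $I$ consisting of regular elements with $R/I$ regular. In a regular ring, finitely generated right ideals are direct summands, and regularity passes to corners of matrix rings \cite[Chapter 1]{vnrr}.

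One calls $R$ an \emph{exchange ring} if, for every $a\in R$, the equations
\begin{equation}\label{exch}
(ab)^2=ab,\qquad 1-ab=(1-a)b'
\end{equation}
have a solution $b,b'\in R$. We need two facts.
\begin{enumerate}
\item[(E1)] If $N$ is an ideal of $R$ such that $N^2=0$ and $R/N$ is regular, then $R$ is an exchange ring (\cite[Theorem 3]{War}; see also \cite[Section 1]{Nic}).
\item[(E2)] If $R$ is an exchange ring, then $V(R)$ has \emph{refinement}: whenever $v_1+v_2=w_1+w_2$, there is a $2\times2$ matrix over $V(R)$ with row sums $v_i$ and column sums $w_j$ \cite[Corollary 1.3]{AGOP}.
\end{enumerate}
By induction, refinement implies that any $v\le w_1+\dots+w_k$ is a sum of elements $v_i\le w_i$.

\subsection{The monoid $\calM$}
The commutative monoid $\calM$ has generators $x_n,y_n,z_n,a_{n+1}$ for $n\ge0$, and relations
\begin{equation}\label{rels}
\begin{gathered}
x_0+y_0=x_0+z_0,\qquad x_n=x_{n+1}+y_{n+1}=x_{n+1}+z_{n+1},\\
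y_n=y_{n+1}+a_{n+1},\qquad z_n=z_{n+1}+a_{n+1}.
\end{gathered}
\end{equation}
The relations allow us to raise indices. Hence each $m\in\calM$ can be written, for all sufficiently large $n$, as
\begin{equation}\label{form}
m=\alpha x_n+\beta y_n+\gamma z_n+\sum_{i=1}^n d_ia_i
\qquad(\alpha,\beta,\gamma,d_i\in\Zplus).
\end{equation}
For the order-unit $u:=x_0+y_0$, induction on $n$ gives
\begin{equation}\label{unit}
u=x_n+(n+1)y_n+\sum_{i=1}^n i\,a_i .
\end{equation}

\subsection{Rational functions and Jordan blocks}
Fix a field $K$, set $\Sigma:=1+tK[t]$, and let $\calO:=\Sigma^{-1}K[t]$ be the local ring of $K[t]$ at $0$. Then $\calO=K[t]+t^n\calO$ for every $n$, and each nonzero element of $\calO$ is a unit times a power of $t$. If $s$ is an element of a $K$-algebra and $P(s)$ is invertible for all $P\in\Sigma$, then $r(s)$ is defined for all $r\in\calO$. These elements form a subalgebra $\calO(s)$.

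Let $E_{ij}$ be the matrix units of $M_n(K)$, and let $J=J_n:=\sum_{i<n}E_{i+1,i}$, with transpose $J^T$. If $r\in\calO$ has the power series expansion $\sum_i r_it^i$, then
\begin{equation}\label{jordan}
1-JJ^T=E_{11},\qquad 1-J^TJ=E_{nn},\qquad E_{nn}\,r(J)\,E_{11}=r_{n-1}E_{n1}.
\end{equation}

\begin{lemma}\label{lem:matrix}
Let $w\in M_n(K)$ satisfy $JwJ=J$. Then $1-Jw$ and $1-wJ$ are idempotents of rank one, and $(1-Jw)w^j(1-wJ)=0$ for $0\le j\le n-2$.
\end{lemma}

\begin{proof}
Put $U_i:=J^iK^n$. The idempotent $1-Jw$ has kernel $U_1$, and the idempotent $1-wJ$ has image $\ker J=U_{n-1}$. For $i<n$ we thus have $wU_{i+1}=wJU_i\subseteq U_i+U_{n-1}=U_i$. Hence $w^jU_{n-1}\subseteq U_1$ for $j\le n-2$.
\end{proof}

\section{Shift algebras}

In this section, we list the properties that the two algebras share, and we show that every algebra with these properties is an exchange ring realizing $\calM$.

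\begin{definition}\label{def:shift}
Let $R$ be a $K$-algebra with elements $s,s^*$ and pairwise orthogonal central idempotents $h_1,h_2,\dots$. (No involution is assumed.) Set
$$e:=1-ss^*,\qquad f:=1-s^*s,\qquad S:=\bigoplus_{n\ge1}h_nR,\qquad c_k:=1-\sum_{n=1}^k h_n .$$
We call $R$ a \emph{shift algebra} if:
\begin{enumerate}
\item[(S1)] $ss^*s=s$ and $s^*ss^*=s^*$;
\item[(S2)] $P(s)$ is invertible for all $P\in\Sigma$, and $R$ is generated by $\calO(s)$, $s^*$ and $S$;
\item[(S3)] for each $n$, there is a $K$-algebra isomorphism $h_nR\to M_n(K)$ with $h_ns\mapsto J_n$;
\item[(S4)] $e(s^*)^jf\in S$ for all $j\ge0$.
\end{enumerate}
\end{definition}

Fix a shift algebra $R$ for the rest of the section. By (S1), $e$ and $f$ are idempotents with $es=s^*e=0$ and $sf=fs^*=0$. By Lemma \ref{lem:matrix}, all the $h_ne$ and $h_nf$ have rank one, so $e,f\notin S$ and $S\subseteq ReR$.

Reflection in the antidiagonal is an anti-automorphism of $M_n(K)$ fixing $J_n$. Therefore $R^{\mathrm{op}}$ is a shift algebra with the same $s,s^*,h_n$, and with $e$ and $f$ interchanged. Arguments ``by symmetry'' refer to this. We put $B:=R/S$, and we keep the same letters for the images of elements in quotient rings.

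\begin{lemma}\label{lem:corner}
{\rm(a)} $eB=\sum_{j\ge0}Ke(s^*)^j$. Moreover, $eBe=Ke$, $fBf=Kf$ and $eBf=0$.

{\rm(b)} In $B$, we have $e(s^*)^js^ke=\delta_{jk}e$ for all $j,k\ge0$.

{\rm(c)} $R/(ReR+RfR)$ is a field or zero.
\end{lemma}

\begin{proof}
In $B$, condition (S4) gives
$$es=0,\qquad e(s^*)^{j+1}s=e(s^*)^j(1-f)=e(s^*)^j .$$
Since $s^*e=0$, part (b) follows. These equations also show that $e(s^*)^js^{j+1}=0$, so each $r(s)\in\calO(s)$ acts on the right of $e(s^*)^j$ as a polynomial in $s$. Hence $\sum_jKe(s^*)^j$ is a right ideal, and so it equals $eB$. Multiplying on the right by $e$ and by $f$ gives $eBe=Ke$ and $eBf=0$, while $fBf=Kf$ by symmetry. In the ring of part (c), $S$ vanishes and $s^*=s^{-1}$, so that ring is a homomorphic image of $\calO[t^{-1}]=K(t)$.
\end{proof}

\begin{proposition}\label{prop:exchange}
The shift algebra $R$ is an exchange ring. It is regular if and only if $f\calO(s)e\subseteq S$.
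\end{proposition}

\begin{proof}
Let $N$ be the ideal of $B$ generated by $f\calO(s)e$. Then $N^2=0$, because $eBf=0$. We claim that $C:=B/N$ is regular.

Write $r\in\calO$ as $r(0)+t\tilde r$ with $\tilde r\in\calO$. In $C$ we have
$$s^*r(s)e=(1-f)\tilde r(s)e=\tilde r(s)e,$$
whence $Ce=\calO(s)e$. A nonzero $v\in Ce$ thus has the form $r(s)s^le$ with $r$ a unit of $\calO$. By Lemma \ref{lem:corner}(b), the element $v':=e(s^*)^lr(s)^{-1}$ satisfies $v'v=e$.

By Lemma \ref{lem:corner}(a), any $a\in CeC$ is a finite sum $\sum_jv_j(s^*)^j$ with $v_j\in Ce$. If $v_k\ne0$, take $v_k'$ as above and put $b:=s^kev_k'$. Then $ab=v_kv_k'$, so $(1-ab)v_k=0$, and the sum
$$a-aba=\sum_j(1-ab)v_j(s^*)^j$$
has fewer nonzero coefficients. By induction and McCoy's observation, $a$ is regular. By symmetry, all elements of $CfC$ are regular too. Since $C/(CeC+CfC)$ is a field or zero, it follows that $C/CeC$ is regular, and then that $C$ is regular, as claimed.

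Now $B$ is an exchange ring by (E1). As a regular ring has no nonzero ideal of square zero, $B$ is regular if and only if $N=0$, that is, if and only if $f\calO(s)e\subseteq S$. It remains to see that both properties pass from $B$ to $R$. Let $a\in R$. A solution modulo $S$ of \eqref{exch}, or of $aba=a$, yields a solution in $c_kR$ for large $k$. The same equations are solvable in the semisimple ring $(1-c_k)R$, and hence in $R=(1-c_k)R\times c_kR$.
\end{proof}

We turn to $V(R)$. Set $p_k:=s^k(s^*)^k$ and $q_k:=(s^*)^ks^k$ for $k\ge0$.

\begin{lemma}\label{lem:tau}
Each $p_k$ is an idempotent with $p_kR=s^kR$. There is a homomorphism $\tau\colon\calM\to V(R)$ such that $\tau(u)=[1]$ and
$$\tau(x_n)=[p_{n+1}],\qquad \tau(y_n)=[c_ne],\qquad \tau(z_n)=[c_nf],\qquad \tau(a_n)=[h_ne].$$
\end{lemma}

\begin{proof}
By (S3) we have $s^k=c_ks^k$, and by (S4) and Lemma \ref{lem:matrix} we have $c_ke(s^*)^jf=0$ for $j<k$. Using $s^*s=1-f$ repeatedly, we obtain
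$$e(s^*)^js^k=c_ke(s^*)^js^k=c_kes^{k-j}=0\qquad(j<k).$$
Since $1-p_k=\sum_{j<k}s^je(s^*)^j$, it follows that
$$p_ks^k=s^k\qquad\text{and}\qquad p_kc_kf=c_kf .$$
By the first equation, $p_k$ and $q_k$ are equivalent idempotents and $p_kR=s^kR$. By the second, and since $s^kR\subseteq c_kR$, we have $s^kR\cap fR=c_kfR$. As $fR$ is the right annihilator of $s$, this intersection is the kernel of the surjection $s^kR\to s^{k+1}R$ given by multiplication by $s$. The surjection splits, so
$$[p_k]=[p_{k+1}]+[c_kf].$$
By symmetry, $[q_k]=[q_{k+1}]+[c_ke]$; here $V(R^{\mathrm{op}})$ is identified with $V(R)$ by duality. Since $[p_k]=[q_k]$ and $p_0=1$, this verifies the first line of \eqref{rels} and gives $\tau(u)=[1]$. The second line of \eqref{rels} holds because $c_n=c_{n+1}+h_{n+1}$ and $[h_{n+1}e]=[h_{n+1}f]$.
\end{proof}

\begin{theorem}\label{thm:V}
For every shift algebra $R$, the map $\tau\colon\calM\to V(R)$ is an isomorphism.
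\end{theorem}

\begin{proof}
Let $\rho_i\colon V(R)\to\Zplus$ be the homomorphism given by rank in $h_iR\cong M_i(K)$. The rank of $J_i^{n+1}$ is $\max(i-n-1,0)$, so for $m$ as in \eqref{form} we have
\begin{equation}\label{ranks}
\rho_i\tau(m)=\begin{cases} d_i &(i\le n)\\ (i-n-1)\alpha+\beta+\gamma &(i>n).\end{cases}
\end{equation}

\emph{Injectivity.} Any two elements of $\calM$ can be written in the form \eqref{form} with the same $n$, so it suffices to recover $m$ from $n$ and $\tau(m)$. By \eqref{ranks}, we can recover $\alpha$, $\beta+\gamma$ and the $d_i$. If $\alpha>0$, these numbers determine $m$, because $x_n+y_n=x_n+z_n$. If $\alpha=0$ and $X$ is a module of class $\tau(m)$, then $X/XS\cong(eB)^\beta\oplus(fB)^\gamma$. Thus $\gamma=\dim_K(X/XS)f$ by Lemma \ref{lem:corner}(a), and again $m$ is determined.

\emph{Surjectivity.} By Proposition \ref{prop:exchange} and (E2), $V(R)$ has refinement. Let $\calM'$ be the submonoid of $\calM$ generated by all the $y_n$, $z_n$ and $a_n$. We first show that any $v\le[e]$ lies in $\tau(\calM')$ and cancels from sums.

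Such a $v$ is the class of an idempotent of $eRe$, and $eRe=Ke+\sum_nKh_ne$ by Lemma \ref{lem:corner}(a). For all large $n$, this idempotent is a linear combination of the orthogonal idempotents $h_1e,\dots,h_ne,c_ne$, hence a sum of some of them. Therefore $v\in\tau(\calM')$. We also see that two elements below $[e]$ with the same ranks are equal. If $v+w=v+w'$, refinement gives
$$v=v_0+v_1=v_0+v_2,\qquad w=v_2+w_0,\qquad w'=v_1+w_0 .$$
Then $v_1,v_2\le[e]$ have the same ranks, so $v_1=v_2$ and $w=w'$. The same conclusions hold for $v\le[f]$.

By refinement, $V(R)$ is generated by the classes of the idempotents $g\in R$. By Lemma \ref{lem:corner}(c), either $g$ or $1-g$ lies in $I:=ReR+RfR$. If $g\in I$, then $gR$ is a quotient, hence a direct summand, of a finite direct sum of copies of $eR$ and $fR$. So $[g]$ is a sum of elements below $[e]$ or $[f]$. It therefore lies in $\tau(\calM')$ and cancels from sums.

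If $1-g\in I$, then by the previous case $[1-g]$ cancels from sums and equals $\tau(m)$ for some $m$ as in \eqref{form} with $\alpha=0$. Since $\rho_i([1-g])\le i$, formula \eqref{ranks} gives $d_i\le i$ and $\beta+\gamma\le n+1$. We may thus define
$$m':=x_n+(n+1-\beta-\gamma)y_n+\sum_{i=1}^n(i-d_i)a_i .$$
From \eqref{unit} and $x_n+y_n=x_n+z_n$ we get $m'+m=u$. Hence $\tau(m')+[1-g]=[1]=[g]+[1-g]$, and so $[g]=\tau(m')$.
\end{proof}

\section{An exchange algebra realizing $\calM$}

Let $\calF$ be the free inverse monoid on one generator $s$, and let $s^*$ be the inverse of $s$. As in any inverse monoid, the idempotents of $\calF$ commute, and $*$ is an involution with $aa^*a=a$ for all $a\in\calF$ \cite{Lawson}. We extend $*$ linearly to $A:=K[\calF]$. Let $\Sigma^{-1}A$ be the algebra obtained from $A$ by universally adjoining inverses of the elements $P(s)$, $P\in\Sigma$.

\begin{theorem}\label{thm:exchange}
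For any field $K$, the algebra $\Sigma^{-1}A$ is an exchange ring, it is not regular, and $V(\Sigma^{-1}A)\cong\calM$.
\end{theorem}

\begin{proof}
We show that $R:=\Sigma^{-1}A$ is a shift algebra. Conditions (S1) and (S2) are clear, and $R$ is generated by $\calO(s)$ and $s^*$ alone.

Define $e,f,p_k,q_k\in A$ by the same formulas as before. These are commuting self-adjoint idempotents. For $i\le k$ we have $s^kq_i=s^k$, and hence $q_kq_i=q_k$. So $g_n:=e(q_{n-1}-q_n)$ is a self-adjoint idempotent for each $n\ge1$, and
\begin{equation}\label{gn}
s^*g_n=0,\qquad s^ng_n=0,\qquad s^*s^ig_n=s^{i-1}g_n\quad(0<i<n).
\end{equation}
For the last equation, note that $q_ig_n=g_n$ and
$$s^*s^i=q_1p_{i-1}s^{i-1}=p_{i-1}q_1s^{i-1}=s^{i-1}q_i .$$
By \eqref{gn} and the adjoint equations, the elements
$$\varepsilon_{ij}:=s^{i-1}g_n(s^*)^{j-1}\qquad(1\le i,j\le n)$$
multiply as matrix units, and their span $H_n$ in $R$ is stable under multiplication by $s$ and $s^*$ on both sides. Moreover $s^nH_n=H_ns^n=0$, so $H_n$ is also stable under $\calO(s)$. Thus $H_n$ is an ideal of $R$.

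The $n\times n$ partial permutation matrices form an inverse monoid, and $P(J_n)$ is invertible for $P\in\Sigma$. Hence there is a $K$-algebra homomorphism $\pi_n\colon R\to M_n(K)$ with $s\mapsto J_n$ and $s^*\mapsto J_n^T$. It sends $g_n$ to $E_{11}$ and $\varepsilon_{ij}$ to $E_{ij}$, so it maps $H_n$ isomorphically onto $M_n(K)$. The identity element $h_n$ of the ideal $H_n$ is a central idempotent of $R$. The $h_n$ are pairwise orthogonal, since the ideals $H_n$ are simple algebras of different dimensions. This gives (S3), and (S4) follows from
$$e(s^*)^jf=e(s^*)^jp_jf=e(s^*)^jfp_j=g_{j+1}(s^*)^j\in H_{j+1}.$$

By Proposition \ref{prop:exchange} and Theorem \ref{thm:V}, $R$ is an exchange ring and $V(R)\cong\calM$. Finally, \eqref{jordan} gives $\pi_n\bigl(f(1-s)^{-1}e\bigr)=E_{n1}\ne0$ for every $n$. So $f(1-s)^{-1}e\notin S$, and $R$ is not regular.
\end{proof}

\section{Realizing $\calM$ by a regular algebra}

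To obtain a regular algebra, we must perturb the matrices $J_n^T$ so that $f\calO(s)e\subseteq S$. Over a countable field this is possible, because a single sequence of polynomials eventually clears every denominator.

\begin{construction}\label{constr}
Let $K$ be countable. Choose $D_1,D_2,\ldots\in\Sigma$ such that $\deg D_n\le n/4$ and each $P\in\Sigma$ divides $D_n$ for all large $n$. For instance, enumerate $\Sigma$ as $P_1,P_2,\dots$, and let $D_n:=P_1\cdots P_k$ for the largest $k\in\{0,\dots,n\}$ permitted by the degree bound. Write $D_n=1+tG_n$, and put
$$w_n:=J_n^T-G_n(J_n)E_{11}-E_{nn}G_n(J_n)\in M_n(K).$$
In $\prod_{n\ge1}M_n(K)$, set $s:=(J_n)$ and $s^*:=(w_n)$. Let $R$ be the subalgebra generated by $\calO(s)$, $s^*$ and $S:=\bigoplus_nM_n(K)$.
\end{construction}

The algebra of \cite[Section 5]{AG} is of this form. In the notation used there, it corresponds to $D_n=1$ for $n<M(1)$ and $D_n=F_k$ for $M(k)\le n<M(k+1)$.

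\begin{theorem}\label{thm:regular}
For any countable field $K$, the algebra $R$ of Construction {\rm\ref{constr}} is regular, and $V(R)\cong\calM$.
\end{theorem}

\begin{proof}
Fix $n$, and abbreviate $J_n$, $w_n$, $D_n(J_n)$, $G_n(J_n)$ to $J$, $w$, $D$, $G$. From \eqref{jordan} and $JE_{nn}=E_{11}J=0$ we get
$$1-Jw=DE_{11},\qquad 1-wJ=E_{nn}D .$$
Hence $(1-Jw)J=0$, and
\begin{align*}
w(1-Jw)&=wE_{11}+wJGE_{11}\\
&=-(1+E_{nn})GE_{11}+(1-E_{nn}D)GE_{11}=-E_{nn}(1+D)GE_{11}.
\end{align*}
The last expression vanishes by \eqref{jordan}, because $(1+D_n)G_n$ has degree at most $n/2-1<n-1$. This proves (S1). Conditions (S2) and (S3) hold by construction, and (S4) follows from Lemma \ref{lem:matrix}. So $R$ is a shift algebra, and $V(R)\cong\calM$ by Theorem \ref{thm:V}.

Now let $r=Q/P\in\calO$, with $Q\in K[t]$ and $P\in\Sigma$. The $n$-th component of $f\,r(s)\,e$ is $E_{nn}\,(D_n^2r)(J_n)\,E_{11}$. For large $n$, the function $D_n^2r$ is a polynomial of degree at most $n/2+\deg Q<n-1$, so this component is zero by \eqref{jordan}. Thus $f\calO(s)e\subseteq S$, and $R$ is regular by Proposition \ref{prop:exchange}.
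\end{proof}

We finish by showing that countability is necessary.

\begin{proposition}\label{prop:uncountable}
If $K$ is uncountable, there is no regular $K$-algebra $R$, unital or not, with $V(R)\cong\calM$.
\end{proposition}

\begin{proof}
Suppose there is one. Since $u$ is an order-unit, we may pass to a corner of a matrix ring and assume that $R$ is unital, $V(R)=\calM$ and $[1]=u$. As $u=x_0+y_0=x_0+z_0$, there are idempotents $e,f\in R$ with $[e]=y_0$, $[f]=z_0$ and $[1-e]=[1-f]$. Choose $s,s^*\in R$ satisfying (S1), with $ss^*=1-e$ and $s^*s=1-f$.

Sending each generator with index $n$ to $2^{-n-1}$ defines a homomorphism $\sigma\colon\calM\to\mathbb{Q}$ with $\sigma(u)=1$, which is positive on nonzero elements. Let $a\in R$. The right annihilators of the elements $a-\lambda$, for $\lambda\in K$, are eigenspaces, so they form an independent family of principal right ideals. Their $\sigma$-values therefore have sum at most $1$, and only countably many of them are nonzero. When the annihilator is zero, $(a-\lambda)R\cong R$ has a complement of $\sigma$-value $0$, so $a-\lambda$ is a unit.

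Since $K$ is uncountable, we can thus choose $\lambda\ne0$ with both $s^*-\lambda$ and $s-\lambda^{-1}$ invertible. Then
$$v:=s+e(s^*-\lambda)^{-1}=(1-\lambda s)(s^*-\lambda)^{-1}$$
is a unit, and $s^*v=1-f$. The right annihilators of $s^*$ and $1-f$ are $eR$ and $fR$, so $vfR=eR$, and hence $y_0=z_0$. This is false, because there is a homomorphism $\calM\to\Zplus\cup\{\infty\}$ with $x_n\mapsto\infty$, $y_n\mapsto1$ and $z_n,a_n\mapsto0$.
\end{proof}

\end{document}
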